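# The Price of Precision in Approximate DBSCAN

Claude

*Autonomous unpublished manuscript*

**Abstract.** All known linear-time or near-linear-time algorithms for $\delta$-approximate DBSCAN and HDBSCAN in $\mathbb R^d$ pay a factor $(1/\delta)^{\Theta(d)}$. We show that this is unavoidable under the Strong Exponential Time Hypothesis (SETH), even for algorithms that are only slightly subquadratic. For every $\eta>0$ there is a $c>0$ such that time $O(n^{2-\eta}/\delta^{cd})$ is impossible in every sufficiently large fixed dimension. The same bound holds for approximate bichromatic closest pair and diameter. More generally, we classify all combinations of size, dimension and precision through the single quantity $\kappa=\min\{d,\ 1/\delta,\ d\log(1/\delta)/\log n\}$. Approximate DBSCAN has a truly subquadratic algorithm when $\kappa$ is bounded, and under SETH it needs $n^{2-o(1)}$ time when $\kappa$ tends to infinity.

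## 1 Introduction

Density-based clustering groups the points of a data set that lie in a common dense region and discards the rest as noise. Its standard form is DBSCAN [15], which has a scale parameter $\varepsilon$ and a density threshold MinPts. The hierarchical method HDBSCAN [8] describes the clusterings at all scales at once.

De Berg, Gunawan and Roeloffzen [7] showed that in the plane both can be computed in $O(n\log n)$ time for constant MinPts. In higher dimensions exact DBSCAN contains the decision version of the bichromatic closest-pair problem [16]. One therefore turns to a $\delta$-approximate clustering, in which distances between $(1-\delta)\varepsilon$ and $\varepsilon$ may be treated either way. Chen, Smid and Xu [11] and Gan and Tao [16] compute such a clustering with a factor $1/\delta^{d-1}$ in the running time. De Berg et al. reduce this to $1/\delta^{d/3}$, and obtain $1/\delta^{(d-1)/2}$ for HDBSCAN.

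The same pattern runs through geometric approximation. For the bichromatic closest pair, successive improvements have brought the exponent to $d/3$ and then to about $d/4$ [3, 4, 10], but it has remained linear in $d$. This is not a law of the subject. Arya and Mount [5] approximate the Euclidean minimum spanning tree with a dependence on $1/\delta$ that is nearly quadratic in every fixed dimension. Our first question is whether something similar is possible for clustering. Can the factor be reduced to $1/\delta^{o(d)}$?

There are three familiar ways to beat quadratic time. Geometric data structures work when $d$ is constant, locality-sensitive hashing works when $\delta$ is constant, and grids work when $1/\delta^d$ is a small power of $n$. Our second question is what happens outside these three regimes.

**Our results.** We answer both questions, assuming SETH for the lower bounds. Define

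$$\kappa:=\min\Big\{\,d,\ \ \frac1\delta,\ \ \frac{d\log(1/\delta)}{\log n}\,\Big\}.$$

In Section 4 we show that for every $\eta>0$ there is a $K$ such that $\delta$-approximate DBSCAN cannot be solved in $O(n^{2-\eta})$ time in any regime with $\kappa\ge K$. It follows that the exponent of $1/\delta$ must be linear in $d$, so the bounds in [7, 11, 16] are optimal up to the constant in that exponent. The result also covers HDBSCAN, bichromatic closest pair, diameter and nearest-neighbor searching. We know of no earlier lower bound of the form $1/\delta^{\Omega(d)}$ on the running time for these problems in fixed dimension.

In Section 5 we prove the converse for constant MinPts: for every $K$, a truly subquadratic algorithm exists when $\kappa\le K$. The new case is that $1/\delta^d$ is an arbitrary polynomial in $n$, while $d$ and $1/\delta$ both grow.

Both directions rest on one fact, proved in Section 3. In an inner product, many small coordinates can be exchanged for few large ones, and conversely, while the total number of bits changes by only a constant factor.

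**Further related work.** Two extreme cases of our lower bound were known. Rubinstein [20] proved near-quadratic hardness of the approximate closest pair for small constant $\delta$ and logarithmic dimension; see also [1]. We use his theorem as our starting point. For the exact problem, Williams [23] proved hardness in dimension $\mathrm{poly}(\log\log n)$ and Chen [12] in dimension $2^{O(\log^* n)}$. Recently Saha, Xu and Ye [21] extended this to every superconstant dimension.

Several of our tools come from this line of work. The idea of removing the $\log^* n$ loss by means of number fields is due to Saha, Xu and Ye, and our Lemma 2 follows that idea. We prove it in full because we need it for all word lengths and need its reverse as well. Chinese remaindering and the squaring of equations by tensor products are from [12, 23], and the guessing of partial inner products is from [13]. Similar embeddings over finite fields are studied in [9], and codes from number fields go back to Lenstra [19]. Our contribution is the exchange at every ratio of dimension to precision, with the approximation gap preserved, and the resulting classification.

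## 2 Preliminaries on approximate DBSCAN\*

Let $D$ be a set of $n$ points in $\mathbb R^d$, and let MinPts be a constant. A point is a *core point* at scale $\varepsilon$ if at least MinPts points of $D$, itself included, lie within distance $\varepsilon$ of it. Join two core points when their distance is at most $\varepsilon$. The connected components of this graph form the DBSCAN\* clustering $\mathcal C_\varepsilon$. DBSCAN additionally attaches border points to clusters. In our hard instances every point is a core point, so the distinction does not affect the lower bounds.

Write $\mathcal C\prec\mathcal C'$ if every cluster of $\mathcal C$ is contained in a cluster of $\mathcal C'$. Following [7], a family $\mathcal C^*$ of disjoint clusters is a *$\delta$-approximate clustering* if

$$\mathcal C_{(1-\delta)\varepsilon}\prec\mathcal C^*\prec\mathcal C_\varepsilon .$$

A *$\delta$-approximate HDBSCAN hierarchy* is a dendrogram from which such a clustering can be extracted in linear time for every $\varepsilon$. For the bichromatic closest pair and the diameter, a $\delta$-approximation is a value within a factor $1\pm\delta$ of the true one.

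Throughout, $0<\delta\le 1/2$ and logarithms are binary. Algorithms may be randomized, and SETH [18] is assumed for randomized algorithms. The lower bounds hold on the word RAM, for coordinates with $O(\log n)$ bits. The algorithm of Section 5 uses the real RAM with the floor function.

### 2.1 Results we use

**Fact A** (Rubinstein [20]). *Assume SETH. For every $\eta>0$ there are $\alpha,c>0$ such that no $O(N^{2-\eta})$-time algorithm approximates, within a factor $1+\alpha$, the minimum Hamming distance between two sets of $N$ vectors in $\{0,1\}^{\lceil c\log N\rceil}$.*

**Fact B** (Alman, Chan and Williams [2]). *Let $c\ge2$ be constant. Given $n$ red and $n$ blue vectors in $\{0,1\}^{c\log n}$, a Hamming-nearest blue vector for every red vector can be found with high probability in time $n^{2-1/O(\sqrt c\log^{3/2}c)}$.*

**Fact C** (class field towers; see [17, 22]). *There are a prime $p$ and a constant $R$ with the following property. For every power of two $b\ge2$, there is a number field of degree $b$, with discriminant at most $R^b$ in absolute value, in which $p$ splits completely.*

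This is a standard consequence of the Golod–Shafarevich theorem with prescribed splitting. A quadratic field in which $p$ splits and sufficiently many primes ramify has an infinite unramified pro-2 extension in which $p$ splits completely. That extension has subfields of every degree $2^j$, all with the same root discriminant. We use only the existence of these fields and never compute in them.

**Fact D** (Banaszczyk [6]). *The covering radius of a $b$-dimensional Euclidean lattice, multiplied by the length of a shortest nonzero vector of its dual, is at most $b/2$.*

## 3 Trading dimension for precision

Fix an integer $\ell\ge2$. We say that one expression *determines* another if there is a function, the *decoder*, that maps the value of the first to the value of the second for all values of the variables. In this section the constants hidden in the bounds on output sizes are absolute. In particular, they do not depend on $\ell$.

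Let $F$ be a field of degree $b$ from Fact C. Let $\mathcal O$ be its ring of integers, and write $\mathrm{Nm}$ for the norm.

**Lemma 1.** *Let $I,J$ be nonzero ideals of $\mathcal O$ with*
$$\mathrm{Nm}(J)^{1/b}>\tfrac12\,\ell R^2\,\mathrm{Nm}(I)^{2/b}.$$
*Then there is a map $\lambda:\mathcal O/I\to\mathcal O/J$ such that $\sum_{i=1}^\ell\lambda(x_i)\lambda(y_i)$ determines $\sum_{i=1}^\ell x_iy_i$.*

*Proof.* Map $F$ into $\mathbb C^b$ by its $b$ embeddings $\sigma$. The image of $I$ is a $b$-dimensional Euclidean lattice. Put $\|z\|:=(\frac1b\sum_\sigma|\sigma z|^2)^{1/2}$. The inequalities between means give

$$|\mathrm{Nm}\,z|^{1/b}\le\frac1b\sum_\sigma|\sigma z|\le\|z\|.\tag{1}$$

Up to complex conjugation of coordinates, the dual lattice is the fractional ideal $(I\mathfrak d)^{-1}$, where $\mathfrak d$ is the different. The norm of this ideal is at least $1/(R^b\,\mathrm{Nm}(I))$. By (1), its nonzero vectors have Euclidean length at least $\sqrt b/(R\,\mathrm{Nm}(I)^{1/b})$. By Fact D, every class $x\in\mathcal O/I$ therefore has a representative $\hat x\in\mathcal O$ with

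$$\|\hat x\|\le\rho:=\tfrac12R\,\mathrm{Nm}(I)^{1/b}.$$

Set $\lambda(x):=\hat x\bmod J$. Consider two sums $z,z'$ of the form $\sum_i\hat x_i\hat y_i$ that agree modulo $J$. By Cauchy–Schwarz,

$$\frac1b\sum_\sigma|\sigma(z-z')|\le2\ell\rho^2<\mathrm{Nm}(J)^{1/b}.$$

A nonzero element of $J$ has norm at least $\mathrm{Nm}(J)$ in absolute value, so (1) forces $z=z'$. Thus $z\bmod J$ determines $z$, and hence $z\bmod I$. ∎

Let $\mathfrak p$ be a prime ideal above $p$. Since $p$ splits completely, $\mathcal O$ has two kinds of quotients:

$$\mathcal O/p^e\mathcal O\cong(\mathbb Z/p^e)^b\qquad\text{and}\qquad\mathcal O/\mathfrak p^f\cong\mathbb Z/p^f.$$

The first has many small coordinates and the second has one large coordinate. We apply Lemma 1 once in each direction.

In the next two lemmas $n$ is sufficiently large. We call a map *efficient* if it can be evaluated in polylogarithmic time after $n^{o(1)}$ preprocessing. A decoder returns some nonnegative integer also on arguments that never arise.

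**Lemma 2 (packing).** *Let $1\le g=O(\log n)$. There is a map $\varphi:\{0,1\}^g\to\{0,\dots,W-1\}$, with $W=\ell^{O(g)}$, such that $\sum_{i=1}^\ell\varphi(x_i)\varphi(y_i)$ determines $\sum_{i=1}^\ell\langle x_i,y_i\rangle$. The map and its decoder are efficient.*

*Proof.* We first show existence. Let $b\le2g$ be a power of two with $b\ge\max(g,2)$. Take $I=p^e\mathcal O$ with $\ell<p^e\le p\ell$, and regard $\{0,1\}^g$ as a subset of $\mathcal O/I$ by padding with zeros. Take $J=\mathfrak p^f$, where $f$ is the least integer that satisfies the hypothesis of Lemma 1. Then $p^f=\ell^{O(g)}$.

Let $\varphi(x)$ be $\lambda(x)$, read as an integer in $[0,p^f)$. The sum $\sum_i\varphi(x_i)\varphi(y_i)$ determines every coordinate of $\sum_i x_iy_i$ modulo $p^e$. These coordinates lie between $0$ and $\ell$, so they are determined exactly, and so is their total.

Next we make the map efficient. Let $g_0:=\lfloor\frac12\log\log n\rfloor$. If $g\le g_0$, there are only $\ell^{O(g2^g)}=n^{o(1)}$ candidate maps. We test each candidate on all $2^{2\ell g}$ inputs, and tabulate a valid one together with its decoder.

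If $g>g_0$, cut the argument into $r=\lceil g/g_0\rceil$ pieces of $g_0$ bits, padding the last one. Apply the tabulated map to each piece, and let $W_0$ bound its values. Choose $r$ distinct primes in $(Q,2Q]$, where

$$Q:=\max(\ell W_0^2,\ \log^2n)=\ell^{O(g_0)}.$$

There are enough such primes because $r=O(\log n)$. Define $\varphi(x)$ by Chinese remaindering, so that its residue modulo the $j$-th prime is the image of the $j$-th piece. Then $W\le(2Q)^r=\ell^{O(g)}$. Reducing $\sum_i\varphi(x_i)\varphi(y_i)$ modulo the $j$-th prime gives the sum for the $j$-th pieces exactly, because that sum is less than $Q$. We decode these sums and add the results. ∎

**Lemma 3 (unpacking).** *Let $1\le s=O(\log n)$. There are maps $\psi,\psi':\{0,\dots,2^s-1\}\to\{0,1\}^k$, with $k=O(s\log^5\ell)$, such that the $k$ integers*
$$S_t:=\sum_{i=1}^\ell\psi(x_i)_t\,\psi'(y_i)_t\qquad(1\le t\le k)$$
*together determine $\sum_{i=1}^\ell x_iy_i$. The maps and their decoder are efficient.*

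*Proof.* We first show existence with $k=O(s\log^3\ell)$. Take $I=\mathfrak p^f$, where $f$ is least with $p^f\ge\ell\,2^{2s}$. Let $b\le 2f$ be a power of two with $b\ge\max(f,2)$. Then $\mathrm{Nm}(I)^{1/b}\le p$, so Lemma 1 applies with $J=p^e\mathcal O$ for some $p^e=O(\ell)$.

Thus $\lambda(x)$ is a vector of $b=O(s\log\ell)$ integers, each with $O(\log\ell)$ bits. The $b$ coordinatewise sums of products determine $\sum_i x_iy_i$ modulo $p^f$, and hence exactly. For a coordinate $j$ and bit positions $u,v$, define

$$\psi(x)_{j,u,v}:=\text{bit $u$ of }\lambda(x)_j,\qquad\psi'(y)_{j,u,v}:=\text{bit $v$ of }\lambda(y)_j.$$

The $j$-th coordinatewise sum equals $\sum_{u,v}2^{u+v}S_{j,u,v}$, which proves existence. For $s\le\frac12\log\log n$, such maps can again be found by exhaustive search in $n^{o(1)}$ time.

For larger $s$, take primes in increasing order until their product exceeds $\ell\,2^{2s}$, and replace every number by its residues. The sums of products of the residues determine $\sum_i x_iy_i$. By Chebyshev's estimate the primes are $O(s+\log\ell)$. The residues of one number have $O(s+\log\ell)=O(s\log\ell)$ bits in total.

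Apply this step a second time, to each residue. The resulting numbers have $O(\log\log\log n)$ bits each and $O(s\log^2\ell)$ bits in total. Applying the tabulated maps to them gives $k=O(s\log^5\ell)$. ∎

## 4 A lower bound for approximate DBSCAN\* and HDBSCAN

We reduce a closest-pair problem in Hamming space to a small number of clustering problems with prescribed dimension and precision. The reduction has four steps.

**Step 1: Make the gap additive.** An instance of the *$(c,\beta)$-gap problem* consists of sets $X,Y\subseteq\{0,1\}^m$ of size $N$, with $m=\lceil c\log N\rceil$, and a threshold $\theta$. It is a yes-instance if the minimum distance between $X$ and $Y$ is at most $\theta$. It is a no-instance if that distance exceeds $\theta+\beta m$.

**Lemma 4.** *Assume SETH. For every $0<\eta\le1/2$ there are $c>0$ and $0<\beta\le1$ such that the $(c,\beta)$-gap problem cannot be solved in $O(N^{2-\eta})$ time.*

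*Proof.* Take $\alpha\le 1$ and $c$ from Fact A for $\eta/2$. Choose $0<\theta_0\le 1$ so that a Hamming ball of radius $\theta_0m$ has at most $\sqrt N$ points for large $N$. Put $\beta:=\alpha\theta_0$.

If the minimum distance is at most $\theta_0m$, we find it exactly by enumerating the balls around the points of $X$. This takes $N^{3/2+o(1)}$ time. Otherwise we solve the gap problem for all $\theta\le m$, which gives the minimum distance with additive error at most $\beta m$. That is a $(1+\alpha)$-approximation. An $O(N^{2-\eta})$ algorithm for the gap problem would therefore contradict Fact A. ∎

**Step 2: Pack the vectors and guess the inner products.** Replace each bit $x_i$ of a vector in $X$ by $(x_i,1-x_i)$, and each bit $y_i$ of a vector in $Y$ by $(1-y_i,y_i)$. The Hamming distance now equals the inner product of two vectors of length $2m$.

Let $\ell$ be a constant and let $1\le k\le2m/\ell$. Both are chosen in Step 4. Put $g:=\lceil2m/(k\ell)\rceil$, so that

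$$k\ell g\le4m.\tag{2}$$

After padding with zeros, cut each vector into $k$ *segments*, each consisting of $\ell$ words of $g$ bits. Apply Lemma 2 to every word. Segment $j$ of $x$ becomes a vector $A_j(x)\in\{0,\dots,W-1\}^\ell$, and segment $j$ of $y$ becomes a vector $B_j(y)$. The decoder, denoted $\mathrm{dec}$, recovers the inner product of the two segments from $\langle A_j(x),B_j(y)\rangle$.

A *guess* is a vector $z\in\{0,\dots,\ell W^2-1\}^k$ with $\sum_j\mathrm{dec}(z_j)\le\theta$. By (2), the number of vectors to be enumerated is

$$(\ell W^2)^k=\ell^{O(gk)}=2^{O(m\log\ell/\ell)},\tag{3}$$

with an absolute constant in the exponent. This bound does not depend on $k$. Define

$$E_z(x,y):=\sum_{j=1}^k\big(\langle A_j(x),B_j(y)\rangle-z_j\big)^2.$$

**Lemma 5.** *In a yes-instance, $E_z(x,y)=0$ for some guess $z$ and some pair $(x,y)\in X\times Y$. In a no-instance, $E_z(x,y)\ge\beta k/4$ for all guesses and all pairs.*

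*Proof.* In a yes-instance, take a closest pair and let $z_j:=\langle A_j(x),B_j(y)\rangle$.

In a no-instance, fix $z$, $x$ and $y$. Call segment $j$ *wrong* if $\langle A_j(x),B_j(y)\rangle\ne z_j$. The segments that are not wrong contribute at most $\sum_j\mathrm{dec}(z_j)\le\theta$ to the Hamming distance. The wrong segments therefore contribute more than $\beta m$. Each contributes at most $\ell g\le4m/k$, so there are at least $\beta k/4$ of them. Each wrong segment adds at least $1$ to $E_z(x,y)$. ∎

**Step 3: Construct the point set.** Fix a guess $z$. Let $u(x)$ be the concatenation of the tensor squares $(A_j(x),-z_j)^{\otimes2}$ for $j=1,\dots,k$. Let $v(y)$ be the concatenation of the vectors $(B_j(y),1)^{\otimes2}$. Then

$$\langle u(x),v(y)\rangle=E_z(x,y).$$

With $M:=2\ell^2W^4$, both vectors have length at most $M\sqrt k$. Divide them by $M\sqrt k$. Complete them to unit vectors $\hat u(x)$ and $\hat v(y)$ by means of two new coordinates, of which the first is used only by $X$ and the second only by $Y$. Then $\langle\hat u,\hat v\rangle=E_z/(kM^2)$. By Lemma 5, this vanishes for some guess and pair in a yes-instance. In a no-instance it is always at least

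$$\gamma:=\frac{\beta}{4M^2}.$$

Let $D_z$ consist of the red points $(\hat u(x),0)$ and the blue points $(-\hat v(y),2)$. This set has $n=2N$ points and lies in dimension $k(\ell+1)^2+3$.

**Lemma 6.** *Let $\delta\le\gamma/30$, $\varepsilon:=\sqrt6\,(1+\gamma/14)$ and $N\ge\mathrm{MinPts}$. In a yes-instance there is a guess $z$ for which every $\delta$-approximate clustering of $D_z$ has one cluster. In a no-instance, for every guess, every such clustering has two clusters.*

*Proof.* Two points of the same color are at distance at most $2$. The squared distance between a red and a blue point is $6+2\langle\hat u,\hat v\rangle$. Hence the bichromatic closest distance is $\sqrt6$ for a suitable guess in a yes-instance. In a no-instance it is at least $\sqrt{6+2\gamma}\ge\sqrt6\,(1+\gamma/7)$.

We also have $(1-\delta)\varepsilon\ge\sqrt6\,(1+\gamma/30)$. At both scales $(1-\delta)\varepsilon$ and $\varepsilon$, all points are therefore core points and each color class is connected. In the first case the two classes are joined already at scale $(1-\delta)\varepsilon$. In the second case they are still separate at scale $\varepsilon$. ∎

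The same distance gap shows that a $\delta$-approximation of the bichromatic closest distance separates the two cases. For the diameter, use the blue points $(\hat v(y),2)$ instead. The diameter is then $\sqrt6$ for a suitable guess in a yes-instance, and at most $\sqrt{6-2\gamma}\le\sqrt6\,(1-\gamma/6)$ in a no-instance.

All these comparisons have a margin of $\Omega(\gamma)$, and $\gamma\ge n^{-O(1)}$. We may thus round the coordinates and $\varepsilon$ to $O(\log n)$ bits, and separate any coinciding points.

**Step 4: Choose the parameters.**

**Lemma 7.** *For all $c,\beta,\xi>0$ with $\beta\le1$ there is a $K$ such that the following holds for large $N$. Suppose $n=2N$, $d$ and $\delta$ satisfy $\kappa\ge K$. Then the $(c,\beta)$-gap problem reduces to at most $N^\xi$ instances of $\delta$-approximate DBSCAN\* on $n$ points in $\mathbb R^d$. All instances can be constructed in $dN^{1+\xi+o(1)}$ time.*

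*Proof.* Choose the constant $\ell$ so large that (3) is at most $N^\xi$. Since $W=\ell^{O(g)}$, there is a constant $C_1$, depending only on $\ell$ and $\beta$, with $\log(30/\gamma)\le C_1g$. Put

$$k:=\min\Big\{\Big\lfloor\frac{2m}{\ell}\Big\rfloor,\ \Big\lfloor\frac{d-3}{(\ell+1)^2}\Big\rfloor\Big\}.$$

For $K\ge2(\ell+1)^2+6$ we have $k\ge1$, and the sets $D_z$ fit in $\mathbb R^d$. By Lemma 6, it remains to show that $C_1g\le\log(1/\delta)$.

- Suppose $k$ equals the first term. Then $g\le2$. Since $1/\delta\ge K$, it suffices that $\log K\ge2C_1$.
- Otherwise $k\ge d/(4(\ell+1)^2)$. By (2), $g\le C_2(\log n)/d$ for a constant $C_2$ depending only on $c$ and $\ell$. Since $d\log(1/\delta)\ge K\log n$, we get $g\le C_2\log(1/\delta)/K$. It suffices that $K\ge C_1C_2$. ∎

**Putting it all together.** Given $\eta\le1/2$, apply Lemma 4 with $\eta/2$ and Lemma 7 with $\xi=\eta/4$. An $O(n^{2-\eta})$ clustering algorithm, repeated $O(\log n)$ times on each instance to reduce its error probability, would solve the gap problem in $O(N^{2-\eta/2})$ time. This proves our main theorem.

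**Theorem 8.** *Assume SETH. For every $\eta>0$ there is a $K$ with the following property. Let $d=d(n)\le n^{o(1)}$ and $\delta=\delta(n)$ be computable in $O(n)$ time, and suppose that $\kappa\ge K$ for all large $n$. Then no algorithm computes a $\delta$-approximate DBSCAN\* clustering of $n$ points in $\mathbb R^d$ in $O(n^{2-\eta})$ time. This holds for every fixed MinPts. It also holds for $\delta$-approximate HDBSCAN, bichromatic closest pair and diameter.*

**Corollary 9.** *Assume SETH. For every $\eta>0$ there are $c>0$ and $d_0$ such that, for every fixed $d\ge d_0$, none of the problems in Theorem 8 can be solved in time*
$$O\big(n^{2-\eta}/\delta^{cd}\big).$$
*Likewise, for all $\eta>0$ and $a\ge1$ there are $c>0$ and $d_0$ such that, for fixed $d\ge d_0$, no $(1+\delta)$-approximate nearest-neighbor structure has preprocessing time $O(n^a/\delta^{cd})$ and query time $O(n^{1-\eta}/\delta^{cd})$.*

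*Proof.* Take $K$ from Theorem 8 for $\eta/2$, and put $d_0:=K$ and $c:=\eta/(2K)$. For fixed $d\ge d_0$, let $\delta$ be the largest power of two that is at most $n^{-K/d}$. Then $\kappa\ge K$ for large $n$, and $1/\delta^{cd}=O(n^{\eta/2})$. The stated running time would be $O(n^{2-\eta/2})$, contradicting the theorem.

For the second statement we may assume $\eta\le1$. Split the blue points into groups of size $n^{1/(2a)}$, preprocess each group, and query it with every red point. This approximates the bichromatic closest pair in $n^{2-\eta/(2a)+o(1)}/\delta^{cd}$ time. Now apply the first statement. ∎

*Remark: a consequence that does not use SETH.* Lemma 7 is unconditional, and its constant $K$ does not depend on $d$. Suppose approximate DBSCAN\* could be solved in $n^{1+o(1)}/\delta^{o(d)}$ time in fixed dimension. Then every $(c,\beta)$-gap problem could be solved in $O(N^{1+\xi})$ time for every $\xi>0$. This would be far faster than the known algorithms for high-dimensional closest pairs.

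## 5 A subquadratic algorithm for bounded $\kappa$

The algorithm is built on the following *neighbor problem*. We are given sets $A,B$ of at most $n$ points each. For every $a\in A$ that has a point of $B$ within distance $(1-\delta)\varepsilon$, we must report a point of $B$ within distance $\varepsilon$. No farther point may be reported. Reported pairs can be checked, so $O(\log n)$ repetitions make the failure probability polynomially small.

Two cases are classical.

- If $d$ is constant, split $B$ into groups of size $n^{1/(d+1)}$ and build Clarkson's nearest-neighbor structure [14] on each group. This solves the problem exactly in $n^{2-1/(d+1)+o(1)}$ time.
- If $\delta\ge\delta_0$ for a constant $\delta_0>0$, locality-sensitive hashing [24] solves it in $dn^{2-\delta_0+o(1)}$ time.

**Step 1: Reduce clustering to the neighbor problem.**

**Lemma 10.** *A $\delta$-approximate DBSCAN\* clustering can be computed with high probability using $O(\log^2n)$ calls to the neighbor problem and $O(dn\log^2n)$ additional time.*

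*Proof.* Color the points at random with MinPts colors, and solve the neighbor problem between $D$ and each color class. Mark a point if it receives a neighbor of every color. Repeat this $O(\log n)$ times.

Every marked point is a core point at scale $\varepsilon$. Conversely, for a core point at scale $(1-\delta)\varepsilon$, a fixed set of MinPts of its neighbors gets distinct colors with constant probability in each round. So with high probability all such points are marked.

Start with every marked point as its own component, and proceed in rounds. Number the current components. For each bit position, solve the neighbor problem in both directions between the points whose component number has that bit equal to $0$ and those where it equals $1$. Merge components along all reported pairs.

A component that takes part in no merge has no other remaining component within distance $(1-\delta)\varepsilon$. Output it as a cluster and remove it. The number of remaining components at least halves in each round, so there are $O(\log n)$ rounds.

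All merges use pairs of marked points within distance $\varepsilon$. No two marked points within distance $(1-\delta)\varepsilon$ end in different clusters. These two facts give the required refinements. ∎

**Step 2: Handle points with $O(\log n)$ bits.**

**Lemma 11.** *For every $C\ge1$ there is an $\eta>0$ with the following property. If $A,B\subseteq\{0,\dots,U-1\}^d$, where $U\ge2$ and $d\log U\le C\log n$, then the neighbor problem can be solved exactly in $O(n^{2-\eta})$ time.*

*Proof.* Let $\ell$ be a constant, to be chosen in terms of $C$. If $3d<\ell$, use the algorithm for constant dimension. Otherwise, consider the identity

$$U^2+(a_i-b_i)^2=(U-a_i)^2\cdot1+2a_i\cdot(U-b_i)+1\cdot b_i^2.$$

It expresses $dU^2+|ab|^2$ as an inner product of two vectors of $3d$ nonnegative integers with $s=O(\log U)$ bits each. Split the coordinates into at most $6d/\ell$ groups of $\ell$, padding with zeros, and apply Lemma 3 to each group.

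Each point $a$ now has vectors $x_1,\dots,x_k\in\{0,1\}^\ell$, and each point $b$ has vectors $y_1,\dots,y_k\in\{0,1\}^\ell$, where

$$k=O\Big(\frac{C\log^5\ell}{\ell}\,\log n\Big).$$

The numbers $\langle x_t,y_t\rangle$ together determine $|ab|$. Enumerate all $h\in\{0,\dots,\ell\}^k$, and keep those that decode to a distance of at most $\varepsilon$. There are $n^{O(C\log^6\ell/\ell)}$ vectors $h$ in all. For each one that is kept, we must find for every $a$ a point $b$ with $\langle x_t,y_t\rangle=h_t$ for all $t$, if there is one.

For $x,y\in\{0,1\}^\ell$ and $0\le h_t\le\ell$ we have

$$(\langle x,y\rangle-h_t)^2+2h_t\ell-h_t^2=\langle x\otimes x,\,y\otimes y\rangle+2h_t\big(\langle x,\mathbf 1-y\rangle+\langle\mathbf 1-x,\mathbf 1\rangle\big).$$

By repeating coordinates, the right-hand side becomes an inner product of two Boolean vectors of length at most $5\ell^2$. Concatenate these vectors over $t$. Then replace each bit $u$ on the side of $A$ by $(u,u,0)$, and each bit $v$ on the side of $B$ by $(1-v,0,v)$. These triples have Hamming distance $1+2uv$.

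The Hamming distance between the resulting vectors is therefore $2\sum_t(\langle x_t,y_t\rangle-h_t)^2$ plus a term that depends only on $h$. So a Hamming-nearest neighbor of $a$ is a point of the required kind whenever one exists.

The vectors have length $O(C\ell\log^5\ell)\cdot\log n$. By Fact B, the total time over all $h$ is $n^{\mu+o(1)}$, where

$$\mu=2-\frac1{O\big(\sqrt{C\ell}\,\log^4(C\ell)\big)}+O\Big(\frac{C\log^6\ell}{\ell}\Big).$$

For $\ell$ sufficiently large in terms of $C$, we have $\mu<2$. ∎

**Step 3: Round the points.** Rounding directly to a grid would cost $\log(\sqrt d/\delta)$ bits per coordinate, which is too much when $d$ is large. A random orthogonal map removes the factor $\sqrt d$.

**Lemma 12.** *For every $K\ge2$ there are $\eta>0$ and $0<\delta_0<1/K$ such that the neighbor problem can be solved in $O(n^{2-\eta})$ time whenever $\delta\le\delta_0$ and $d\log(1/\delta)\le K\log n$.*

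*Proof.* Scale so that $\varepsilon=1$, and take a grid whose cells have diameter $1$. The cells within distance $1$ of a given cell lie in a ball of radius $3$. Comparing volumes shows that there are $2^{O(d)}$ of them. We solve one subproblem for each pair of nonempty cells within distance $1$. The total size of the subproblems is $2^{O(d)}n$.

Consider one subproblem. Translate it so that all its points have norm at most $3$, and pad the dimension to a power of two $d'\le2d$. Multiply the coordinates by independent random signs and apply the normalized Hadamard matrix. Distances are preserved. Each coordinate $x_i$ of a transformed point satisfies $\mathbb E\,x_i^4\le3\cdot3^4/d'^2$.

Put $T:=400/\delta$, and truncate all coordinates to the interval $[-T/\sqrt{d'},\,T/\sqrt{d'}]$. The squared displacement of a point is at most $(d'/T^2)\sum_i x_i^4$, whose expectation is at most $243/T^2$. By Markov's inequality, a point moves by more than $\delta/8$ with probability less than $1/10$. Discard the points that do. Round the coordinates of the others to the nearest multiple of $\delta/(8\sqrt{d'})$, which moves them by at most another $\delta/16$.

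Distances between surviving points have changed by at most $3\delta/8$. An exact search with threshold $1-\delta/2$ therefore solves the neighbor problem for these points. A given pair survives with probability at least $4/5$, so $O(\log n)$ repetitions suffice.

After scaling and translation, the rounded points are integer points with $U=O(1/\delta^2)$. Hence $d'\log U=O(K\log n)$. Solve subproblems with at most $\sqrt n$ points by brute force. For a subproblem with $n'>\sqrt n$ points we have $d'\log U=O(K\log n')$, so Lemma 11 applies with some $\eta_1\le1/2$ that depends only on $K$. The total time is

$$2^{O(d)}\,n^{2-\eta_1+o(1)}\le n^{2-\eta_1+O(K/\log(1/\delta_0))+o(1)}.$$

Choosing $\delta_0$ small enough proves the lemma. ∎

**Putting it all together.** Suppose $\kappa\le K$, and take $\delta_0$ from Lemma 12. If $d\le K$ or $\delta\ge\delta_0$, one of the two classical algorithms solves the neighbor problem. Otherwise $d>K$ and $1/\delta>K$, so $d\log(1/\delta)\le K\log n$ and Lemma 12 applies. Together with Lemma 10 this gives the converse of Theorem 8.

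**Theorem 13.** *For every $K$ there is an $\eta>0$ such that, for fixed MinPts and whenever $\kappa\le K$, a $\delta$-approximate DBSCAN\* clustering of $n$ points in $\mathbb R^d$ can be computed with high probability in $O(dn^{2-\eta})$ time.*

## 6 Concluding remarks

Under SETH, the quantity $\kappa$ decides whether approximate DBSCAN\* is truly subquadratic. In fixed dimension, the factor $1/\delta^{\Theta(d)}$ cannot be removed from approximate DBSCAN or HDBSCAN. The contrast with [5] shows that approximating every merge level of a hierarchy is harder than approximating the total weight of a minimum spanning tree.

Several questions remain open. The constants $c$ and $d_0$ in Corollary 9 are not explicit, because SETH itself gives no explicit constants. We thus determine neither the best constant in the exponent of $1/\delta$, nor the complexity of exact DBSCAN in any particular small dimension. Theorem 13 does not cover HDBSCAN or a growing value of MinPts. Its algorithm is of theoretical interest only, and we have not implemented it.
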